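\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.4em}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\title[Energy convexity and uniformity of the $H$-surface flow]
{A short proof of energy convexity and uniformity for the $H$-surface flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Lin and Zhou recently proved that the $H$-surface flow on the unit disk, started from a map in $C^0\cap W^{1,2}$ of small energy, has a unique small-energy weak solution, which obeys a convexity estimate and converges uniformly at infinite time. We give a short, self-contained proof of this theorem, based on an estimate for Jacobians and a Hardy inequality on each time slice. The argument yields an exponential rate of convergence. It also proves their stationary convexity theorem for all $H$ bounded in $C^1$, with no assumption on a primitive of $H\cdot\vol_{\RR^3}$.
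\end{abstract}

\maketitle

\section{Introduction}

A conformally parametrized disk $u:\bB\to\RR^3$ whose mean curvature is prescribed by a function $H:\RR^3\to\RR$ satisfies the \emph{$H$-surface system}
\begin{equation}\label{eq:H}
\Delta u=N(u),\qquad N(u):=2H(u)\,u_{x^1}\times u_{x^2}.
\end{equation}
Here $\bB\subset\RR^2$ is the open unit disk. Solutions with the boundary values of a given map $u_0$ are the critical points of
\[
E_H(u,u_0)=D(u)+V_H(u,u_0),\qquad D(u)=\frac12\int_\bB|\nabla u|^2\,dx,
\]
where $V_H$ is the weighted enclosed volume recalled in Section~\ref{sec:volume}. The variational theory was developed by Wente~\cite{Wente} and Steffen~\cite{Steffen}, among others. For constant $H$, Wente showed that $E_H$ is strictly convex at small energy. Without smallness the Dirichlet problem can have several solutions~\cite{BC}.

The purpose of this paper is to simplify the proofs of the three main results of Cheng, Lin and Zhou~\cite{CLZ}, and in particular of their theorem on the heat flow of $E_H$. We assume throughout that
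\begin{equation}\label{eq:hyp}
H\in C^1(\RR^3;\RR),\qquad \|H\|_\infty\le\Lambda_0,\qquad\|\nabla H\|_\infty\le\Lambda_1 .
\end{equation}
A weak solution of~\eqref{eq:H} is a map in $W^{1,2}(\bB;\RR^3)$ solving it in the sense of distributions. The first two results concern such maps.

\begin{thm}[{\cite[Theorem 1.1]{CLZ}}]\label{thm:unique}
There is $\ep=\ep(\Lambda_0,\Lambda_1)>0$ such that two weak solutions $u,v$ of~\eqref{eq:H} with $v-u\in W^{1,2}_0$ and $D(u),D(v)\le\ep$ coincide.
\end{thm}

\begin{thm}\label{thm:convex}
There is $\ep=\ep(\Lambda_0,\Lambda_1)>0$ with the following property. Let $u,v\in W^{1,2}\cap L^\infty(\bB;\RR^3)$ satisfy $v-u\in W^{1,2}_0$ and $D(u),D(v)\le\ep$. If $u$ is a weak solution of~\eqref{eq:H}, then
\[
\frac14\int_\bB|\nabla v-\nabla u|^2\,dx\le D(v)-D(u)+V_H(v,u).
\]
\end{thm}

\begin{rmk}
This is proved in~\cite[Theorem 1.3]{CLZ} under the assumption that $2H=\Div Q$ for a vector field $Q$ with bounded first and second derivatives. That assumption implies~\eqref{eq:hyp}, so Theorem~\ref{thm:convex} contains their result. The model for both is the convexity estimate of Colding and Minicozzi~\cite{CM} for harmonic maps.
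\end{rmk}

We turn to the \emph{$H$-surface flow}
\begin{equation}\label{eq:flow}
\left\{
\begin{aligned}
u_t&=\Delta u-N(u)&&\text{in }\bB\times(0,\infty),\\
u&=u_0&&\text{on }(\bB\times\{0\})\cup(\partial\bB\times(0,\infty)).
\end{aligned}\right.
\end{equation}
Regular solutions were constructed by Rey~\cite{Rey} and Chen--Levine~\cite{CL}, and global weak solutions by B\"ogelein--Duzaar--Scheven~\cite{BDS}. Write $u(t)=u(\cdot,t)$. As in~\cite{CLZ}, a \emph{weak solution} is a map $u\in\bigcap_{T>0}W^{1,2}(\bB\times(0,T);\RR^3)$ that solves the equation in distributions, with $u(t)-u_0\in W^{1,2}_0$ for a.e.\ $t$ and $u(0)=u_0$. We always take the representative that is continuous from $[0,\infty)$ to $L^2(\bB)$. The main theorem is the following.

\begin{thm}\label{thm:main}
There are positive constants $\ep$ and $C$, depending only on $\Lambda_0$ and $\Lambda_1$, such that the following holds. If $u_0\in C^0(\overline\bB;\RR^3)\cap W^{1,2}(\bB;\RR^3)$ and $D(u_0)<\ep$, then~\eqref{eq:flow} has exactly one weak solution $u$ with
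\begin{equation}\label{eq:small}
D(u(t))\le2\ep\quad\text{for a.e. }t>0.
\end{equation}
This solution has the following properties.
\begin{enumerate}
\item[(a)] It lies in $C^{2+\mu,1+\mu/2}_\loc(\bB\times(0,\infty))$ for every $\mu\in(0,1)$ and is continuous on $\overline\bB\times(0,\infty)$. The curve $t\mapsto u(t)$ is continuous from $(0,\infty)$ to $u_0+W^{1,2}_0$.
\item[(b)] For all $t\ge s>0$,
\[
\frac18\int_\bB|\nabla u(s)-\nabla u(t)|^2\,dx\le E_H(u(s),u_0)-E_H(u(t),u_0).
\]
\item[(c)] There is a solution $u_\infty\in C^0(\overline\bB)\cap W^{1,2}(\bB)\cap C^2_\loc(\bB)$ of~\eqref{eq:H}, with $u_\infty=u_0$ on $\partial\bB$ and $D(u_\infty)\le2D(u_0)$, such that $u(t)\to u_\infty$ in $C^2_\loc(\bB)$ as $t\to\infty$, and
\[
\|u(t)-u_\infty\|_{W^{1,2}(\bB)}+\|u(t)-u_\infty\|_{C^0(\overline\bB)}^2\le Ce^{-t/2}\quad\text{for }t\ge1.
\]
\end{enumerate}
\end{thm}

This is~\cite[Theorem 1.5]{CLZ}, except that the rate in (c) is added and (b) is stated there for $s\ge1$. Its counterparts for the harmonic map flow are due to Wang~\cite{Wang} and Lin~\cite{Lin}.

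The proof in~\cite{CLZ} is organized around a pointwise parabolic gradient estimate. To apply it to weak solutions, one first proves that they are regular, using Rivi\`ere's conservation laws~\cite{Riviere}. Existence rests on boundary Schauder estimates and a blow-up argument, and uniform convergence on an adaptation of the work of Qing~\cite{Qing}. We need none of these tools. Our proof has three steps.
\begin{enumerate}
\item[(i)] One application of Stokes' theorem gives a Wente-type estimate in which the test function may depend on the values of the map (Lemma~\ref{lem:jac}). It implies the isoperimetric inequality, the expansion of the volume, and the only nonlinear regularity result that we need.
\item[(ii)] For a single map $u$ of small energy, with tension $\tau(u)=\Delta u-N(u)$, we prove that
\begin{equation}\label{eq:key}
\big\||w||\nabla u|\big\|_2\le C\big(\|\nabla u\|_2\|\nabla w\|_2+\|\tau(u)\|_2\|w\|_2\big)\quad\text{for all }w\in W^{1,2}_0(\bB).
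\end{equation}
Along any weak solution, $\|\tau(u)\|_2^2=\|u_t\|_2^2$ is locally integrable in time by definition. Thus Gronwall's lemma gives uniqueness and the decay of $u_t$ before any parabolic regularity is known.
\item[(iii)] Existence follows from Galerkin's method. Boundary continuity and uniform convergence follow by applying the embedding $W^{2,1}\subset C^0$ to the square of a difference of two maps.
\end{enumerate}

Several ideas come from earlier work. The use of Hardy's inequality and of time translates, and the passage from a bound on $\|u_t\|_2$ to convexity, are due to Wang~\cite{Wang}, who also obtained exponential $W^{1,2}$-convergence of the harmonic map flow. They are used in~\cite{Lin,CLZ} as well. The absorption argument for second derivatives is Struwe's~\cite{Struwe}, and time slices are treated as elliptic problems in the uniqueness proof of Rupflin~\cite{Rupflin}. Estimating Jacobians by extension to a half-space is the method of Brezis--Nguyen~\cite{BN} and Lenzmann--Schikorra~\cite{LS}; we combine it with the maximal function argument of Hedberg~\cite{Hedberg} and Adams~\cite{Adams}. The isoperimetric barrier for the energy appears in~\cite{BDS,CLZ}.

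Section~\ref{sec:volume} treats the volume. In Section~\ref{sec:convex} we prove~\eqref{eq:key} and Theorems~\ref{thm:unique} and~\ref{thm:convex}. Section~\ref{sec:exist} constructs the flow, and Section~\ref{sec:uniform} finishes the proof of Theorem~\ref{thm:main}. The proofs rely only on textbook facts, the main ones being stated in Appendix~\ref{app}.

\section{Preliminaries on Jacobians and the enclosed volume}\label{sec:volume}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\{a,b\}=a_{x^1}b_{x^2}-a_{x^2}b_{x^1}$. The components of $u_{x^1}\times u_{x^2}$ are then $\{u^2,u^3\}$, $\{u^3,u^1\}$, $\{u^1,u^2\}$. Constants $C$ depend only on $\Lambda_0,\Lambda_1$, while constants $K$ may also depend on the maps and sets under consideration. For $g\in L^2(\RR^2)$, let $Mg$ be the maximal function of $|g|$, and put
\[
[g]=\sup_{x\in\RR^2,\ r>0}\ \frac1r\int_{\bB_r(x)}|g|\ \le\ \sqrt\pi\,\|g\|.
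\]

\begin{lemm}\label{lem:jac}
Let $a:\RR^2\to\RR^2$ be smooth and constant outside a compact set. Let $c\in C^1(\RR^2\times\RR^2)$ be bounded, with $|\nabla_xc(x,z)|\le g(x)$ for all $x,z$, where $g\in L^2(\RR^2)$. Then
\begin{equation}\label{eq:jac}
\Big|\int_{\RR^2}c(x,a(x))\,\{a^1,a^2\}\,dx\Big|\le C\,[\nabla a]\,\|\nabla a\|\,\|g\|\le C\|\nabla a\|^2\|g\|.
\end{equation}
The same holds, with $g=|\nabla c|$, if $a\in W^{1,2}$ has compact support and $c=c(x)\in W^{1,2}\cap L^\infty$.
\end{lemm}

\begin{proof}
For $r\ge0$ set
\[
A(x,r)=\fint_\bB a(x+r\xi)\,d\xi,\qquad\Gamma(x,r,z)=\fint_\bB c(x+r\xi,z)\,d\xi,
\]
and consider the $2$-form $\omega=\Gamma(x,r,A(x,r))\,dA^1\wedge dA^2$. Since $dA^i\wedge dA^1\wedge dA^2=0$, the $z$-derivatives of $\Gamma$ do not contribute to $d\omega$. Moreover
\[
|\nabla_{x,r}\Gamma|\le2Mg(x),\qquad|\nabla_{x,r}A|\le2\min\big\{M(\nabla a)(x),\,[\nabla a]/r\big\}.
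\]
As $\int_0^\infty\min\{p,q/r\}^2\,dr=2pq$, the maximal theorem gives
\[
\int_{\RR^2\times(0,\infty)}|d\omega|\le C[\nabla a]\int_{\RR^2}M(\nabla a)\,Mg\le C[\nabla a]\,\|\nabla a\|\,\|g\|.
\]
Now apply Stokes' theorem on $\RR^2\times[0,R]$, where $\omega$ has compact support. The boundary term at $r=0$ is the integral in~\eqref{eq:jac}. The term at $r=R$ tends to zero as $R\to\infty$, because there $\nabla A=O(R^{-2})$ is supported in a disk of radius $O(R)$. The last assertion follows by mollification, which does not increase $[\nabla a]$.
\end{proof}

Let $u,v\in W^{1,2}\cap L^\infty(\bB;\RR^3)$ with $w=v-u\in W^{1,2}_0$. For a $C^1$ vector field $Q$ with $\Div Q=2H$, the enclosed volume is
\begin{equation}\label{eq:V}
V_H(v,u)=\int_\bB Q(v)\cdot v_{x^1}\times v_{x^2}\,dx-\int_\bB Q(u)\cdot u_{x^1}\times u_{x^2}\,dx.
\end{equation}
In~\cite{Steffen,CLZ} the volume is defined by evaluating on $2H\vol_{\RR^3}=d(\iota_Q\vol_{\RR^3})$ the $3$-current bounded by $v$ and $u$. This gives~\eqref{eq:V} by the definition of the boundary of a current.

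There are uniformly bounded maps $u_n\in C^\infty(\RR^2)$ and $w_n\in C_c^\infty(\bB)$ converging to $u$ and $w$ in $W^{1,2}(\bB)$ and a.e., with $u_n$ constant outside $\bB_2$ and $\|\nabla u_n\|_{L^2(\RR^2)}\le C\|\nabla u\|$. To obtain $u_n$, reflect $u-\fint_\bB u$ across $\partial\bB$, cut off, mollify, and restore the mean. The integrals in~\eqref{eq:V} converge under this approximation. For smooth maps, Stokes' theorem identifies~\eqref{eq:V} with the integral over $[0,1]\times\bB$ of the pullback of $2H\vol_{\RR^3}$ by $(s,x)\mapsto u(x)+sw(x)$. Hence $V_H$ does not depend on $Q$. It is additive: $V_H(v,u)=V_H(v,\tilde u)+V_H(\tilde u,u)$. We will use the three choices $Q=P_ie_i$, where $P_i$ is the primitive of $2H$ in the variable $y^i$ that vanishes on $\{y^i=0\}$.

\begin{lemm}\label{lem:vol}
Let $u,v,w$ be as above, and put $Z=\big\||w||\nabla u|\big\|$. Then
\begin{align}
|V_H(v,u)|&\le C\big(D(u)+D(v)\big)^{3/2},\label{eq:iso}\\
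\Big|V_H(v,u)-\int_\bB N(u)\cdot w\Big|&\le C\big(Z^2+Z\|\nabla w\|+(Z+\|\nabla w\|)\|\nabla w\|^2\big).\label{eq:taylor}
\end{align}
\end{lemm}

\begin{proof}
By the above approximation we may assume that $u$ is smooth on $\RR^2$ and constant outside $\bB_2$, and that $w\in C^\infty_c(\bB)$. Taking $Q=P_3e_3$, we have
\[
V_H(v,u)=\int_{\RR^2}P_3(v)\{v^1,v^2\}-\int_{\RR^2}P_3(u)\{u^1,u^2\}.
\]
Lemma~\ref{lem:jac}, with $c(x,z)=P_3(z,u^3(x))$ and $g=2\Lambda_0|\nabla u|$, bounds the second integral by $C\|\nabla u\|_{L^2(\RR^2)}^3$. The first is handled in the same way, and~\eqref{eq:iso} follows.

For~\eqref{eq:taylor}, pass from $u$ to $v$ by changing one component at a time, and use $Q=P_ie_i$ in the $i$-th step. This gives
\[
V_H(v,u)=\int_\bB p_1\{u^2,u^3\}+p_2\{u^3,v^1\}+p_3\{v^1,v^2\},
\]
where
\[
p_i=2\int_0^{w^i}H\Big(u+\sum_{j<i}w^je_j+se_i\Big)\,ds,\qquad|p_i|\le2\Lambda_0|w|,\qquad|p_i-2H(u)w^i|\le2\Lambda_1|w|^2.
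\]
Substituting $v=u+w$ in the brackets, we find
\[
\Big|V_H(v,u)-\int_\bB N(u)\cdot w-\int_\bB p_3\{w^1,w^2\}\Big|\le C\big(Z^2+Z\|\nabla w\|\big).
\]
Finally, $p_3(x)=c(x,w^1(x),w^2(x))$ with
\[
c(x,z)=2\int_0^{w^3(x)}H\big(u(x)+(z,s)\big)\,ds,\qquad|\nabla_xc|\le2\Lambda_0|\nabla w|+2\Lambda_1|w||\nabla u|.
\]
So Lemma~\ref{lem:jac} bounds $\big|\int p_3\{w^1,w^2\}\big|$ by $C(\|\nabla w\|+Z)\|\nabla w\|^2$.
\end{proof}

\section{Convexity of the \texorpdfstring{$H$}{H}-energy for maps with square-integrable tension}\label{sec:convex}

For $u\in W^{1,2}(\bB;\RR^3)$, the tension $\tau(u)=\Delta u-N(u)$ is a distribution. Since $N(u)\in L^1$, it can be tested against maps in $W^{1,2}_0\cap L^\infty$. Note also that $N(u_n)\to N(u)$ in $L^1$ whenever $u_n\to u$ and $\nabla u_n\to\nabla u$ in $L^2$, because $H$ is bounded and continuous. We work in the class
\[
\cA=\big\{u\in W^{1,2}(\bB;\RR^3):\ \|\nabla u\|\le\delta,\ \ \tau(u)\in L^2(\bB)\big\}.
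\]
The number $\delta=\delta(\Lambda_0,\Lambda_1)\in(0,1)$ will be decreased finitely many times in this section, and the constants $C$ do not depend on it.

The first lemma is known: see~\cite{Bethuel,Strzelecki} for $\tau(u)=0$, and~\cite{ST} for a more general class of systems. We derive it from Lemma~\ref{lem:jac} by the usual Morrey iteration below the natural exponent.

\begin{lemm}\label{lem:reg}
If $\delta$ is small enough, then $\cA\subset W^{2,2}_\loc(\bB)$.
\end{lemm}

\begin{proof}
Let $f=\tau(u)$, and for open sets $U$ define the scale-invariant quantity
\[
m(U)=\sup\Big\{\frac1r\int_{\bB_r(x)}|\nabla u|:\ \bB_r(x)\subset U\Big\}\le\sqrt\pi\,\delta.
\]

\noindent\textbf{Step 1: Decay of $m$.}
Suppose first that $u$ is defined on $\bB_4$, with $\|\nabla u\|\le\delta$ there, and write $m=m(\bB_4)$. Let $a=\zeta\,(u-\fint_{\bB_2}u)$, where $\zeta\in C_c^\infty(\bB_2)$ is a fixed cut-off function equal to $1$ on $\bB$. The Sobolev--Poincar\'e inequality gives $\|u-\fint_{\bB_2}u\|_{L^2(\bB_2)}\le Cm$. Also $[\zeta\nabla u]\le Cm$, since a disk of radius at most $1$ that meets $\bB_2$ lies in $\bB_4$. Hence $[\nabla a]\le Cm$ and $\|\nabla a\|\le C\delta$.

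For $\phi\in C_c^\infty(\bB;\RR^3)$ we have
\[
\|\nabla(H(u)\phi)\|\le C(\|\nabla\phi\|+\|\phi\|_\infty)\le C\|\nabla\phi\|_4.
\]
Applying Lemma~\ref{lem:jac} to pairs of components of $a$, with $c=H(u)\phi^i$, we obtain
\[
|(\nabla u,\nabla\phi)|=\Big|\int_\bB(N(u)+f)\cdot\phi\Big|\le C(\delta m+\|f\|)\,\|\nabla\phi\|_4 .
\]
Let $h$ be the harmonic map in $u+W^{1,2}_0(\bB)$. By~\eqref{eq:Lp}, $\|\nabla(u-h)\|_{L^1(\bB)}\le C(\delta m+\|f\|)$. As $|\nabla h|$ is subharmonic, it follows that for $\theta\in(0,1)$,
\[
\int_{\bB_\theta}|\nabla u|\le\theta^2\int_\bB|\nabla h|+\int_\bB|\nabla(u-h)|\le C(\theta^2+\delta)\,m+C\|f\|.
\]

Return to $u\in\cA$, and let $\bB_R(x)\subset\bB$. If $\bB_s(y)\subset\bB_{\theta R/5}(x)$, then $\bB_{4s/\theta}(y)\subset\bB_R(x)$. Rescaling $\bB_{4s/\theta}(y)$ to $\bB_4$ and taking the supremum over such disks, we get
\[
m(\bB_{\theta R/5}(x))\le C(\theta+\delta/\theta)\,m(\bB_R(x))+C\theta^{-1}R\,\|f\|.
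\]
Fix $\theta$ with $2C\theta\le(\theta/5)^{3/4}$, and require $\delta\le\theta^2$. Iteration gives $m(\bB_r(x))\le Kr^{3/4}$ for small $r$, locally uniformly in $x$. By Morrey's lemma, $u\in C^{0,3/4}_\loc(\bB)$.

\smallskip
\noindent\textbf{Step 2: Second derivatives.}
Test the equation with $\eta^2(u-u(x))$, where $\eta$ is a standard cut-off function between $\bB_r(x)$ and $\bB_{2r}(x)$. We find
\[
\int\eta^2|\nabla u|^2\le\Big(\frac12+Kr^{3/4}\Big)\int\eta^2|\nabla u|^2+Kr^{3/2}.
\]
Thus $\int_{\bB_r(x)}|\nabla u|^2\le Kr^{3/2}$ for small $r$, locally uniformly in $x$. Let $U\Subset\bB$. Summing over dyadic annuli shows that $\int_U|x-y|^{-1}|\nabla u(y)|^2\,dy$ is bounded for $x\in U$. So the Newtonian potential $\psi$ of $\mathbf 1_UN(u)$ has bounded gradient on $U$. Since $\Delta(u-\psi)=f$ in $U$, we have $u-\psi\in W^{2,2}_\loc(U)\subset W^{1,4}_\loc(U)$. Therefore $\nabla u\in L^4_\loc(\bB)$. It follows that $\Delta u\in L^2_\loc(\bB)$, which proves the lemma.
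\end{proof}

The next lemma replaces the pointwise gradient estimates of~\cite{Wang,CLZ}. Put $d(x)=1-|x|$.

\begin{lemm}\label{lem:hardy}
If $\delta$ is small enough, then every $u\in\cA$ satisfies
\begin{align}
\|\min\{d,r\}\,\nabla^2u\|&\le C\big(\|\nabla u\|+r\|\tau(u)\|\big)&&\text{for all }r>0,\label{eq:hess}\\
\big\||w||\nabla u|\big\|&\le C\big(\|\nabla u\|\|\nabla w\|+\|\tau(u)\|\|w\|\big)&&\text{for all }w\in W^{1,2}_0.\label{eq:hardy}
\end{align}
\end{lemm}

\begin{proof}
Let $\rho=\min\{d,r\}$ and $\varphi=(\rho-\sigma)_+$ with $\sigma>0$. This function is $1$-Lipschitz and compactly supported in $\bB$. As $u\in W^{2,2}_\loc$, two integrations by parts give
\begin{equation}\label{eq:ibp}
\|\varphi\nabla^2u\|\le C\big(\|\varphi\Delta u\|+\|\nabla u\|\big).
\end{equation}
We have $|\Delta u|\le|\tau(u)|+\Lambda_0|\nabla u|^2$, and by Sobolev's inequality
\[
\big\|\varphi|\nabla u|^2\big\|\le C\big\|\nabla(\varphi|\nabla u|^2)\big\|_1\le C\delta\big(\|\nabla u\|+\|\varphi\nabla^2u\|\big).
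\]
For small $\delta$ the last term can be absorbed in~\eqref{eq:ibp}. Letting $\sigma\to0$ gives~\eqref{eq:hess}.

By density and Fatou's lemma, it suffices to prove~\eqref{eq:hardy} for $0\ne w\in C_c^\infty(\bB)$. Choose $r=\|w\|/\|\nabla w\|$. Hardy's inequality yields $\|w/\rho\|\le\|w/d\|+\|w\|/r\le3\|\nabla w\|$. Applying Sobolev's inequality to $|w||\nabla u|$, and then~\eqref{eq:hess}, we get
\[
\big\||w||\nabla u|\big\|\le C\big(\|\nabla w\|\|\nabla u\|+\|w/\rho\|\,\|\rho\nabla^2u\|\big)\le C\|\nabla w\|\big(\|\nabla u\|+r\|\tau(u)\|\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:main}
If $\delta$ is small enough, the following holds. Let $u\in\cA$, $w\in W^{1,2}_0$ and $v=u+w$, with $\|\nabla v\|\le\delta$.
\begin{enumerate}
\item[(a)] If $v\in\cA$, then
\[
(\tau(v)-\tau(u),w)\le-\tfrac12\|\nabla w\|^2+C\big(\|\tau(u)\|^2+\|\tau(v)\|^2\big)\|w\|^2.
\]
\item[(b)] If $u$ and $v$ are bounded, then
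\[
\Big|D(v)-D(u)+V_H(v,u)+(\tau(u),w)-\tfrac12\|\nabla w\|^2\Big|\le\tfrac18\|\nabla w\|^2+C\|\tau(u)\|^2\|w\|^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) By~\eqref{eq:hyp} and Young's inequality,
\[
|N(v)-N(u)|\,|w|\le\tfrac14|\nabla w|^2+C|w|^2\big(|\nabla u|^2+|\nabla v|^2\big),
\]
and the right side is integrable by~\eqref{eq:hardy}. Testing $\tau(v)-\tau(u)$ with truncations of $w$, we obtain by dominated convergence
\[
(\tau(v)-\tau(u),w)=-\|\nabla w\|^2-\int_\bB(N(v)-N(u))\cdot w .
\]
By~\eqref{eq:hardy}, this is at most $-(\frac34-C\delta^2)\|\nabla w\|^2+C(\|\tau(u)\|^2+\|\tau(v)\|^2)\|w\|^2$.

(b) We have
\[
D(v)-D(u)=\tfrac12\|\nabla w\|^2-(\tau(u),w)-\int_\bB N(u)\cdot w,
\]
so the quantity to be estimated is the left side of~\eqref{eq:taylor}. Since $\|\nabla w\|\le2\delta$, it is at most $(\frac1{16}+C\delta)\|\nabla w\|^2+CZ^2$. Now use~\eqref{eq:hardy} to bound $Z$.
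\end{proof}

From now on $\delta$ is fixed, and $\ep\le\delta^2/4$. Thus $D(u)\le2\ep$ implies $\|\nabla u\|\le\delta$.

\begin{proof}[Proof of Theorems~\ref{thm:unique} and~\ref{thm:convex}]
Take $\tau(u)=\tau(v)=0$ in Proposition~\ref{prop:main}(a), and $\tau(u)=0$ in Proposition~\ref{prop:main}(b), respectively.
\end{proof}

The last lemma of this section controls the behavior at the boundary.

\begin{lemm}\label{lem:C0}
Let $u_0\in C^0(\overline\bB)\cap W^{1,2}(\bB)$. If $u,v\in\cA\cap(u_0+W^{1,2}_0)$, then $u$ and $v$ are continuous on $\overline\bB$ and equal to $u_0$ on $\partial\bB$, and
\begin{equation}\label{eq:C0}
\|v-u\|_\infty^2\le C\big(1+\|\tau(u)\|+\|\tau(v)\|\big)\,\|\nabla v-\nabla u\|.
\end{equation}
\end{lemm}

\begin{proof}
Let $w\in W^{1,2}_0\cap W^{2,2}_\loc$ satisfy $d\,\nabla^2w\in L^2$. Then $w$ is continuous in $\bB$, and
\[
\big|\nabla^2|w|^2\big|\le2|\nabla w|^2+2\,|w/d|\,|d\,\nabla^2w|.
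\]
By Hardy's inequality, $|w|^2$ belongs to $W^{2,1}(\bB)\subset C^0(\overline\bB)$, and
\[
\|w\|_\infty^2\le C\|\nabla w\|\big(\|\nabla w\|+\|d\,\nabla^2w\|\big).
\]
Since $|w|^2$ has zero trace, $w$ extends continuously by zero to $\partial\bB$.

Taking $w=v-u$ and using~\eqref{eq:hess} with $r=1$ gives~\eqref{eq:C0}. Next let $h$ be the harmonic map in $u_0+W^{1,2}_0$. It is continuous on $\overline\bB$ and equals $u_0$ on $\partial\bB$, and $d\,\nabla^2h\in L^2$ by~\eqref{eq:ibp} applied to $h$. Taking $w=u-h$ and $w=v-h$ gives the remaining assertions.
\end{proof}

\section{Existence for the \texorpdfstring{$H$}{H}-surface flow with small energy data}\label{sec:exist}

Let $u$ be a weak solution of~\eqref{eq:flow} satisfying~\eqref{eq:small}. Testing with products $\phi(x)\eta(t)$, where $\phi$ runs through a countable $C^1$-dense set of test functions, shows that
\begin{equation}\label{eq:slice}
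u(t)\in\cA\quad\text{and}\quad\tau(u(t))=u_t(t)\qquad\text{for a.e. }t>0.
\end{equation}

\begin{prop}\label{prop:exist}
If $\ep$ is small enough and $u_0\in W^{1,2}(\bB;\RR^3)$ satisfies $D(u_0)<\ep$, then~\eqref{eq:flow} has a weak solution with
\begin{equation}\label{eq:bounds}
\sup_{t\ge0}D(u(t))\le2D(u_0),\qquad\int_0^\infty\|u_t\|^2\,dt\le2D(u_0).
\end{equation}
\end{prop}

\begin{proof}
We use the following observation twice. Suppose that $(u_n)$ is bounded in $W^{1,2}(\bB\times(0,T))$ and in $L^2(0,T;W^{2,2}(\bB_r))$ for all $T>0$ and $r<1$. Then a subsequence converges to some $u$, weakly in $W^{1,2}(\bB\times(0,T))$ and strongly in $L^2(\bB\times(0,T))$. By interpolation, $\nabla u_n\to\nabla u$ in $L^2(\bB_r\times(0,T))$, and so $N(u_n)\to N(u)$ in $L^1(\bB_r\times(0,T))$. The initial and boundary conditions and the bounds~\eqref{eq:bounds} pass to such limits by weak convergence.

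\smallskip
\noindent\textbf{Step 1: Smooth data.}
Assume $u_0\in C^\infty(\overline\bB)$. Let $X_n$ be the space of $\RR^3$-valued combinations of the first $n$ Dirichlet eigenfunctions of $\bB$, and let $\Pi_n$ be the $L^2$ projection onto $X_n$. Define $u_n=u_0+w_n$ by the ordinary differential equation
\[
\partial_tw_n=\Pi_n\tau(u_0+w_n),\qquad w_n(0)=0,
\]
in $X_n$. By~\eqref{eq:taylor}, this is the negative gradient flow of $E_H(\cdot,u_0)$ on $u_0+X_n$. Hence
\[
D(u_n(t))+V_H(u_n(t),u_0)+\int_0^t\|\partial_tu_n\|^2=D(u_0).
\]
As long as $D(u_n(t))\le2\ep$, inequality~\eqref{eq:iso} gives $|V_H(u_n(t),u_0)|\le\frac14(D(u_n(t))+D(u_0))$ for small $\ep$, and therefore
\[
D(u_n(t))+\int_0^t\|\partial_tu_n\|^2\le\tfrac53D(u_0)<2\ep.
\]
By continuity this bound persists. Thus $u_n$ exists for all time and satisfies~\eqref{eq:bounds}.

Since $\Delta$ preserves $X_n$, we have $\Delta w_n=\partial_tw_n+\Pi_n(N(u_n)-\Delta u_0)$. The $W^{2,2}$ estimate for the Dirichlet problem and Ladyzhenskaya's inequality give
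\begin{align*}
\|w_n\|_{W^{2,2}}&\le C\big(\|\partial_tw_n\|+\|\nabla w_n\|_4^2\big)+K,\\
\|\nabla w_n\|_4^2&\le C\|\nabla w_n\|\,\|w_n\|_{W^{2,2}}\le C\sqrt\ep\,\|w_n\|_{W^{2,2}},
\end{align*}
where $K$ is independent of $n$ and $t$. For small $\ep$, it follows that $u_n$ is bounded in $L^2(0,T;W^{2,2}(\bB))$ and that $N(u_n)$ is bounded in $L^2(\bB\times(0,T))$. Along the subsequence provided by the observation, $\partial_tu_n-\tau(u_n)$ therefore converges weakly in $L^2(\bB\times(0,T))$ to $u_t-\tau(u)$. This limit is orthogonal to $L^2(0,T;X_k)$ for every $k$, so it vanishes.

\smallskip
\noindent\textbf{Step 2: General data.}
Approximate $u_0$ in $W^{1,2}$ by smooth maps of energy less than $\ep$, and let $u_n$ now denote the solutions given by Step~1. By~\eqref{eq:slice}, \eqref{eq:hess} and~\eqref{eq:bounds},
\[
\int_0^T\|d\,\nabla^2u_n\|^2\,dt\le C(1+T).
\]
The observation applies again, and the limit is the required solution.
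\end{proof}

\section{Uniqueness and uniformity of the \texorpdfstring{$H$}{H}-surface flow}\label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be the solution given by Proposition~\ref{prop:exist}. It satisfies~\eqref{eq:small}.

\smallskip
\noindent\textbf{Step 1: Uniqueness.}
Let $v$ be any weak solution satisfying~\eqref{eq:small} with the same boundary values as $u$, and put $w=v-u$. The function $\|w(t)\|^2$ is locally absolutely continuous on $[0,\infty)$, with derivative $2(w_t,w)$. By~\eqref{eq:slice} and Proposition~\ref{prop:main}(a),
\begin{equation}\label{eq:gronwall}
\frac d{dt}\|w\|^2+\|\nabla w\|^2\le\beta(t)\,\|w\|^2,\qquad\beta=C\big(\|u_t\|^2+\|v_t\|^2\big).
\end{equation}
Here $\beta\in L^1(0,T)$ for every $T$. If $v(0)=u_0$, Gronwall's lemma gives $v=u$.

\smallskip
\noindent\textbf{Step 2: Decay of the tension.}
Take $v(t)=u(t+h)$ with $h>0$. By~\eqref{eq:bounds}, $\int_0^\infty\beta\le4C\ep\le\log2$ for small $\ep$. Using also $\|w\|\le\|\nabla w\|$, we get from~\eqref{eq:gronwall} that for $t\ge s\ge0$,
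\[
\|w(t)\|^2\le2e^{s-t}\|w(s)\|^2,\qquad\int_s^\infty\|\nabla w\|^2\le2\|w(s)\|^2.
\]
The curve $u:[0,\infty)\to L^2$ is differentiable at almost every time. Dividing by $h^2$ and letting $h\to0$, we obtain for all such times $s<t$
\begin{equation}\label{eq:speed}
\|u_t(t)\|^2\le2e^{s-t}\|u_t(s)\|^2,\qquad\int_s^\infty\|\nabla u_t\|^2\le2\|u_t(s)\|^2.
\end{equation}
By the second inequality, $u$ is locally absolutely continuous from $(0,\infty)$ to $u_0+W^{1,2}_0$, and is differentiable in $W^{1,2}$ at almost every time.

Averaging the first inequality in~\eqref{eq:speed} over the earlier time gives
\begin{align}
(t-s)\,\|\tau(u(t))\|^2&\le2\int_s^t\|u_t\|^2&&\text{for }t>s\ge0,\label{eq:tau1}\\
\|\tau(u(t))\|^2&\le Ce^{-t}&&\text{for }t\ge1,\label{eq:tau2}
\end{align}
at first for almost every $t$. But $\tau(u(t))$ is continuous in $t>0$ as a distribution, and the $L^2$ norm is weakly lower semicontinuous. So these bounds hold for every $t$ in the stated ranges, and $u(t)\in\cA$ for every $t>0$. By Lemma~\ref{lem:C0}, $t\mapsto u(t)$ is then continuous from $(0,\infty)$ to $C^0(\overline\bB)$. This proves the continuity assertions in (a).

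\smallskip
\noindent\textbf{Step 3: Convexity.}
Write $E(t)=E_H(u(t),u_0)$. For $s,t>0$ and $w=u(s)-u(t)$, Proposition~\ref{prop:main}(b) and the additivity of $V_H$ give
\begin{equation}\label{eq:E}
\Big|E(s)-E(t)+(\tau(u(t)),w)-\tfrac12\|\nabla w\|^2\Big|\le\tfrac18\|\nabla w\|^2+C\|\tau(u(t))\|^2\|w\|^2.
\end{equation}
In particular $|E(s)-E(t)|\le K\|\nabla w\|$ on compact time intervals, so $E$ is locally absolutely continuous. Dividing~\eqref{eq:E} by $|s-t|$ and letting $s\to t$ shows that $E'=-\|u_t\|^2$ almost everywhere. Thus, for $t>s>0$,
\[
I:=E(s)-E(t)=\int_s^t\|u_t\|^2\le2\ep.
\]
By the Cauchy--Schwarz inequality, $\|w\|^2\le(t-s)I$. Together with~\eqref{eq:tau1}, this gives $\|\tau(u(t))\|\,\|w\|\le\sqrt2\,I$. Now~\eqref{eq:E} yields
\[
\tfrac38\|\nabla w\|^2\le I+\sqrt2\,I+2CI^2\le3I
\]
for small $\ep$. This is (b).

\smallskip
\noindent\textbf{Step 4: Convergence.}
By~\eqref{eq:tau2} we have $I\le Ce^{-s}$ for $t>s\ge1$. Hence (b) shows that $u(t)$ converges to a map $u_\infty\in u_0+W^{1,2}_0$, with
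\[
\|u(t)-u_\infty\|_{W^{1,2}}\le Ce^{-t/2}\qquad\text{for }t\ge1.
\]
Passing to the limit in~\eqref{eq:bounds} and~\eqref{eq:tau2} gives $D(u_\infty)\le2D(u_0)$ and $\tau(u_\infty)=0$. In particular $u_\infty\in\cA$. By Lemma~\ref{lem:C0}, $u_\infty$ is continuous on $\overline\bB$ and equals $u_0$ on $\partial\bB$, and $\|u(t)-u_\infty\|_\infty^2\le Ce^{-t/2}$ for $t\ge1$.

\smallskip
\noindent\textbf{Step 5: Interior regularity.}
Fix $r<1$ and $t_0>0$. By~\eqref{eq:hess}, \eqref{eq:tau1} and~\eqref{eq:bounds}, the maps $u(t)$ with $t\ge t_0$ are bounded in $W^{2,2}(\bB_r)$. So $N(u(t))$ is bounded in $L^p(\bB_r)$ for each $p<\infty$. The linear theory in item (4) of Appendix~\ref{app} shows first that $u$ and $\nabla u$, and hence $N(u)$, lie in $C^{\mu,\mu/2}_\loc$ for every $\mu\in(0,1)$. It then shows that $u\in C^{2+\mu,1+\mu/2}_\loc(\bB\times(0,\infty))$. For each $r<1$, the resulting bounds on $\bB_r\times(t,t+1)$ are uniform in $t\ge1$. By the Arzel\`a--Ascoli theorem, $u_\infty\in C^2_\loc(\bB)$ and $u(t)\to u_\infty$ in $C^2_\loc(\bB)$. This completes the proof of (a) and (c).
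\end{proof}

\appendix
\section{Standard inequalities and linear estimates}\label{app}

The following facts can be found in~\cite{AF,GT,LSU,Stein}; for Hardy's inequality see also~\cite[Lemma 3.1]{Wang}.

\begin{enumerate}
\item[(1)] \emph{Inequalities.} On $\RR^2$ we have $\|Mg\|\le C\|g\|$. For $w\in W^{1,2}_0(\bB)$ we have $\|w\|\le\|\nabla w\|$ and Hardy's inequality $\|w/d\|\le2\|\nabla w\|$. If $g\in W^{1,1}(\bB)$ has zero trace or zero mean, then $\|g\|\le C\|\nabla g\|_1$. For $g\in W^{1,2}(\bB)$, Ladyzhenskaya's inequality reads $\|g\|_4^2\le C\|g\|\,\|g\|_{W^{1,2}}$. For $g\in W^{2,2}(\bB)$, we have $\|\nabla g\|^2\le C\|g\|\,\|g\|_{W^{2,2}}$.

\item[(2)] \emph{Embeddings.} The spaces $W^{2,1}(\bB)$ and $W^{1,4}(\bB)$ embed continuously in $C^0(\overline\bB)$. Morrey's lemma states that if $\alpha\in(0,1)$ and $\int_{\bB_r(x)}|\nabla g|\le Kr^{1+\alpha}$ for small $r$, locally uniformly in $x$, then $g\in C^{0,\alpha}_\loc$.

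\item[(3)] \emph{The Laplacian.} If $\Delta g\in L^2_\loc$, then $g\in W^{2,2}_\loc$. For $g\in W^{1,2}_0(\bB)$ we have $\|g\|_{W^{2,2}}\le C\|\Delta g\|$ and
\begin{equation}\label{eq:Lp}
\|\nabla g\|_{4/3}\le C\sup\big\{(\nabla g,\nabla\phi):\ \phi\in C_c^\infty(\bB),\ \|\nabla\phi\|_4\le1\big\}.
\end{equation}
If $u_0\in C^0(\overline\bB)\cap W^{1,2}(\bB)$, then the harmonic function in $u_0+W^{1,2}_0$ is the Poisson integral of $u_0|_{\partial\bB}$.

\item[(4)] \emph{The heat equation.} Let $g\in L^2(P)$ solve $g_t-\Delta g=F$ in distributions on a cylinder $P\subset\RR^2\times\RR$, and let $P'\Subset P$ be a smaller cylinder. If $F\in L^p(P)$ with $4<p<\infty$, then $g,\nabla g\in C^{\mu,\mu/2}(P')$ for $\mu=1-4/p$. If $F\in C^{\mu,\mu/2}(P)$ with $\mu\in(0,1)$, then $g\in C^{2+\mu,1+\mu/2}(P')$. In each case the norm on $P'$ is bounded by a constant times the sum of $\|g\|_{L^2(P)}$ and the norm of $F$. The constant is unchanged when both cylinders are translated.
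\end{enumerate}

\end{document}
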